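\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,allcolors=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}
\newcommand{\id}{\mathrm{id}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\wt}{\widetilde}

\title{Bruhat intervals with dominant endpoints in affine Weyl groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We classify, up to poset isomorphism, the full Bruhat intervals with dominant endpoints in every simply laced affine Weyl group, and the sufficiently wide ones in the other types. Two of them are isomorphic exactly when they differ by a diagram automorphism and a piecewise translation. Burrull, Libedinsky and Villegas had proved this for thick intervals in type $\wt A_2$. Their conjecture on full intervals therefore holds in types $\wt A$, $\wt D$ and $\wt E$. We show that it fails in type $\wt C_n$ for $n\ge4$. We also prove their stabilization conjecture in all types.
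\end{abstract}
\maketitle

\section{Introduction}
Burrull, Libedinsky and Villegas \cite{BLV} proposed to classify the Bruhat intervals of an affine Weyl group through Euclidean geometry. For intervals with endpoints in the dominant chamber, their work raises three problems, which we list from the hardest to the easiest.
\begin{enumerate}
\item Decide when two such intervals are isomorphic as posets.
\item Decide when translating both endpoints by the same coweight preserves the interval.
\item Show that repeated translation eventually stops changing the interval.
\end{enumerate}
They treat these problems in type $\wt A_2$, the first under a thickness hypothesis. Here we treat them in all types.

\subsection{The geometry of Bruhat intervals}
Let $\Phi$ be an irreducible root system of rank $n\ge2$, with simple roots $\alpha_1,\dots,\alpha_n$, highest root $\theta$ and Weyl group $W_f$. Let $W=Q^\vee\rtimes W_f$. We identify elements of $W$ with alcoves, and write $w+\lambda$ for the translate of $w$ by a coweight $\lambda$. For a positive root $\alpha$, let $k_\alpha(w)$ be the integer such that $k_\alpha(w)-1<\alpha<k_\alpha(w)$ on $w$, and put $k_i=k_{\alpha_i}$. An alcove is \emph{dominant} if all $k_i$ are positive.

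Let $\le$ be the Bruhat order and $\preceq$ Lusztig's generic order. To dominant elements $x\le y$ we attach the set of alcoves
\[
R_{x,y}=\{b\mid x\preceq b\preceq y\ \text{ and }\ k_i(b)\ge0\text{ for all }i\}.
\]
In type $\wt A_2$ these are the alcoves with center in the polygon $\operatorname{Pgn}_{x,y}$ of \cite{BLV}. Starting from $y$, reflect repeatedly in the nearest hyperplane $\{\alpha_i=k\}$ below the current alcove. Let $m_i(x,y)$ be the number of steps that can be taken while staying $\succeq x$. The number of steps that stay in $R_{x,y}$ is
\[
e_i(x,y)=\min\{m_i(x,y),k_i(y)\}.
\]
Thus $e_1,\dots,e_n$ are the lengths of the sides of $R_{x,y}$ at the corner $y$.

\begin{mainthm}\label{A}
Let $x\le y$ be dominant, and let $\lambda$ be a coweight such that $x+\lambda$ and $y+\lambda$ are dominant. If $e_i(x,y)=e_i(x+\lambda,y+\lambda)$ for all $i$, then piecewise translations give a poset isomorphism $[x,y]\cong[x+\lambda,y+\lambda]$.
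\end{mainthm}

In type $\wt A_2$ this is proved in \cite[Section 4]{BLV}. In type $\wt A_n$, \cite[Proposition D]{BLV} gives such an isomorphism only between the dominant parts of the intervals, and under a stronger hypothesis.

\subsection{Classification of Bruhat intervals}
Following \cite{BLV}, an interval $[x,y]$ is \emph{full} if it contains all upper covers of $x$ and all lower covers of $y$. We call it \emph{wide} if $x$ and $y$ are dominant and
\[
x+N\theta^\vee\le y,\qquad\text{where }N=\begin{cases}1&\text{if $\Phi$ is simply laced,}\\10&\text{otherwise.}\end{cases}
\]
In the simply laced case, an interval with dominant endpoints is wide if and only if it is full (Lemma~\ref{lem:dom}). Our main result is the following.

\begin{mainthm}\label{B}
For wide intervals $[x,y]$ and $[x',y']$ in $W$, the following are equivalent.
\begin{enumerate}
\item They are isomorphic as posets.
\item There are an automorphism $\sigma$ of the Dynkin diagram of $\Phi$ and a coweight $\lambda$ such that $\sigma x'=x+\lambda$, $\sigma y'=y+\lambda$, and $e_i(\sigma x',\sigma y')=e_i(x,y)$ for all $i$.
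\item There are such $\sigma$ and $\lambda$ with $\sigma R_{x',y'}=R_{x,y}+\lambda$.
\end{enumerate}
\end{mainthm}

The main theorem of \cite{BLV} is the case of thick intervals in type $\wt A_2$, which form a proper subclass of the full ones.

\begin{rem}
The congruence in (3) respects alcoves, and \cite[Theorem C]{BLV} must be read in this sense, as it is restated in Section 6.2 there. In type $\wt A_2$, the intervals $[x,x+3\theta^\vee]$ with $x$ far from the walls all give congruent parallelograms. They have five or six atoms according to the orientation of $x$.
\end{rem}

Let $G$ be the group generated by $w\mapsto w^{-1}$ and the automorphisms of the affine Dynkin diagram. Conjecture~E of \cite{BLV} concerns isomorphic full intervals $[x,y]$ and $[x',y']$ with dominant endpoints, such that $x$ is a translate of an element of $Gx'$. It predicts that $gx'=x+\lambda$ and $gy'=y+\lambda$ for some $g\in G$ and some coweight $\lambda$.

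\begin{mainthm}\label{C}
This conjecture holds in all simply laced types, and for wide intervals in all types, even without the hypothesis on $Gx'$. It is false in type $\wt C_n$ for every $n\ge4$.
\end{mainthm}

In particular, Theorem~\ref{B} does not hold with $N=1$ in all types.

\subsection{Applications and earlier work}
Theorem~\ref{A} settles the stabilization conjecture of \cite[Section 7.2]{BLV}, which was proved there in type $\wt A_2$.

\begin{maincor}\label{D}
Let $x\le y$ be dominant and let $\lambda$ be a dominant coweight. Let $r_0\ge0$ be the least integer such that $k_i(y)+r_0\alpha_i(\lambda)\ge m_i(x,y)$ whenever $\alpha_i(\lambda)>0$. Then the intervals $[x+r\lambda,y+r\lambda]$ with $r\ge r_0$ are all isomorphic. If $[x,y]$ is wide, then $r_0$ is optimal.
\end{maincor}

Barkley and Gaetz \cite{BG} showed that affine Weyl groups have finitely many isomorphism types of intervals of each length. This implies that the sequence above takes finitely many values, but not that it becomes constant. Libedinsky \cite{Li} studies a polytope analogous to $R_{x,y}$ for elements that are maximal in their double cosets. He proves that its isometry class determines the corresponding Kazhdan--Lusztig polynomial, and conjectures that it determines the interval. A proof of the combinatorial invariance conjecture has been announced in \cite{OAI}. We use none of these results.

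Several ideas in the proofs come from earlier work. Piecewise translations, and the reading of side lengths from dihedral subintervals, are due to \cite{BLV}. Lemma~\ref{lem:pairs} is a form of Schremmer's description of the affine Bruhat order \cite{Sch}. Our arguments on isomorphisms rest on Dyer's work on the Bruhat graph \cite{Dy}. The counterexample uses Stembridge's bottom map \cite{St}, which Burrull \cite{Bu} showed to embed the Bruhat order of type $A_n$ in that of type $B_n$. See \cite{RS} for related coincidences among Schubert varieties.

The new tool is the \emph{frame} of a dominant element $w$, the set of edges $s_\alpha w\to w$ of the Bruhat graph. We show that, up to $G$, an isomorphism of wide intervals carries frames to frames.

\subsection{Overview of the paper}
\begin{itemize}
\item Section~\ref{s:pre} fixes notation and recalls the Bruhat graph.
\item Section~\ref{s:geo} describes the Bruhat order by pairs of alcoves.
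\item Section~\ref{s:tr} proves Theorem~\ref{A}.
\item Section~\ref{s:fr} studies frames, and Section~\ref{s:main} proves Theorem~\ref{B}.
\item Section~\ref{s:app} proves Corollary~\ref{D} and Theorem~\ref{C}.
\item Section~\ref{s:open} says what remains open.
\end{itemize}

\section{Preliminaries}\label{s:pre}
\subsection{Alcoves and the generic order}
Roots are linear forms on a Euclidean space, and $\alpha,\beta,\gamma$ denote positive roots. We write $(\alpha,k)$ for the hyperplane $\{\alpha=k\}$, call $\alpha$ its \emph{direction}, and denote its reflection by $s_{\alpha,k}$. Put $s_\alpha=s_{\alpha,0}$ and $s_i=s_{\alpha_i}$. As in \cite{BLV}, the alcove $\id$ is given by $-1<\alpha<0$ for all $\alpha$. Hence $s_0=s_{\theta,-1}$, and $s_\theta s_0w=w+\theta^\vee$. The longest element $w_0$ of $W_f$ is the dominant alcove at the origin. Linear combinations of simple roots, or of simple coroots, are compared coefficientwise. One has $\alpha^\vee\le\theta^\vee$ in simply laced types and $\alpha^\vee\le2\theta^\vee$ in all types.

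The dominant elements are the longest elements of the cosets $W_fw$. Write $w^+$ for the dominant element of $W_fw$. We use the following standard facts \cite[Chapter 2]{BB}. The map $w\mapsto w^+$ preserves $\le$. Comparable dominant elements are joined by a chain of covers through dominant elements. A lower cover of a dominant $w$ is either some $s_iw$ or dominant.

The \emph{generic order} $\preceq$ is generated by the relations $w\prec s_{\alpha,k}w$ for $w$ below $(\alpha,k)$, that is, for $k_\alpha(w)\le k$. It is invariant under translations and graded by $d=\sum_\alpha k_\alpha$; see \cite{Lu} or \cite[II.6]{Ja}. If $w\preceq w'$, then $w'(p)\ge w(p)$ for every point $p$ in the closure of $\id$. We call this the \emph{pointwise inequality}.

The \emph{$\alpha$-string} of $w$ is its orbit under the reflections of direction $\alpha$. It is a chain for $\preceq$, with one alcove for each value of $k_\alpha$. Let $b_\alpha(w)$ and $c_\alpha(w)$ be the successor and the predecessor of $w$ in this chain. Then $c_\alpha(c_\alpha(w))=w-\alpha^\vee$. Every $\preceq$-cover has the form $c_\alpha(w)\prec w$, and this is always a cover when $\alpha$ is simple.

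\subsection{The Bruhat graph}
The Bruhat graph has an edge $w\to tw$ whenever $t$ is a reflection and $\ell(w)<\ell(tw)$. We label the edge by the hyperplane of $t$. An isomorphism of Bruhat intervals preserves length differences, and it preserves the directed Bruhat graph \cite[Proposition 3.3]{Dy}. The coset $W_fs_{\alpha,k}w$ determines the vector $k\alpha^\vee$, so
\begin{equation}\label{eq:one}
\text{$w$ has at most one neighbor in each coset $W_fv\ne W_fw$.}
\end{equation}

We view $(\alpha,k)$ as the affine function $\alpha-k$, up to a scalar. A \emph{pencil} is the set of all hyperplanes in the span of two given ones. It is either finite or a class of parallel hyperplanes. Hyperplanes in a common pencil are called \emph{collinear}. The labels of a $4$-cycle are collinear, because a product of two distinct reflections determines their pencil.

A pencil generates a dihedral group $D$. The \emph{level} of $w$ is the number of hyperplanes of the pencil that separate $w$ from $\id$. The Bruhat graph on $Dw$ is that of $D$ \cite[Theorem 1.4]{Dy}. So each level has two elements, apart from the lowest and the highest, and there is an edge whenever the level goes up by an odd number. We call this number the \emph{drop} of the edge in the pencil. The pencils through a hyperplane partition all other hyperplanes. Hence, for an edge $v\to w$,
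\begin{equation}\label{eq:drop}
\ell(w)-\ell(v)-1=\sum(\text{drop}-1),
\end{equation}
where the sum is over the pencils containing the label. In its parallel pencil, an edge $v\to w$ has drop $1$ exactly when its label is the first or the last of the parallel hyperplanes separating $\id$ from $w$.

For a path $u\to v\to w$, the number of middle vertices of paths $u\to\cdot\to w$ is the difference of the levels of $u$ and $w$. If it is $2$, we call the other middle vertex the \emph{flip} of $v$. This is the case if both edges are covers, or if the pencil is finite and $\Phi$ is simply laced. Isomorphisms of intervals commute with flips.

\begin{lem}\label{lem:col}
An isomorphism of intervals preserves collinearity and non-collinearity of edges ending at a vertex $w$. It also preserves the drop of such an edge in the pencil that it spans with another one.
\end{lem}
\begin{proof}
Among three collinear edges ending at $w$, one has drop at least $3$. So an element two levels below $w$ lies in the interval, and it is adjacent to all three sources. Conversely, a common neighbor other than $w$ gives $4$-cycles, which force collinearity. Finally, list the edges of a pencil that end at $w$ and lie in the interval, by decreasing length of their sources. Their drops are $1,1,3,3,5,\dots$ in this order.
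\end{proof}

\begin{lem}\label{lem:emb}
An injective map between Bruhat intervals of equal length that sends covers to covers is an isomorphism.
\end{lem}
\begin{proof}
The images of maximal chains form a set of maximal chains that is closed under flips. Bruhat intervals are shellable \cite[Section 2.7]{BB}, so flips connect all maximal chains. Thus every maximal chain is an image.
\end{proof}

\subsection{The group $G$}
An automorphism in $G$ that sends one dominant element to another fixes $s_0$. It therefore comes from the Dynkin diagram of $\Phi$. For anti-automorphisms we use the next lemma.

\begin{lem}\label{lem:h}
Let $g\in G$ be an anti-automorphism. There is a class $\Lambda_g$ of coweights modulo $Q^\vee$ such that $(gv)^+\in w_0+\Lambda_g$ for all dominant $v$. Moreover, $G$ contains an involutive anti-automorphism $h$ with
\[
h(u(w_0+\nu))=u^{-1}w_0+\nu\qquad(u\in W_f,\ \nu\in\Lambda_g).
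\]
In particular, $h$ fixes $w=w_0+\nu$ and exchanges $s_\alpha w$ with $c_\alpha(w)$.
\end{lem}
\begin{proof}
The elements $g(s_1),\dots,g(s_n)$ generate the stabilizer of a special vertex $q$ of $\id$. They are right descents of $gv$, hence of $w=(gv)^+$. So every hyperplane through $\nu=w(q)$ separates $w$ from $\id$, which gives $w=w_0+\nu$. Take $\Lambda_g=q+Q^\vee$.

Let $\omega$ be the element of length zero of the extended affine Weyl group in this class, so that $w_0+\nu=t_\nu w_0\omega^{-1}$. Let $\sigma$ be conjugation by $-w_0$. Since $\sigma(\omega)=\omega^{-1}$, the map $h(w)=\omega\sigma(w^{-1})\omega^{-1}$ has the stated properties.
\end{proof}

\section{The geometry of Bruhat intervals}\label{s:geo}
\subsection{Pairs of alcoves}
We consider pairs of alcoves $(a,b)$ up to simultaneous translation by $Q^\vee$. We call $(a,b)$ a \emph{lift} of $a^{-1}b$. Two lifts of one element differ by the diagonal action of $W$. A pair is \emph{positive} if $k_\alpha(a)\le k_\alpha(b)$ for all $\alpha$. One has $\ell(a^{-1}b)\ge d(b)-d(a)$, with equality exactly for positive pairs.

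Every element has a positive lift. It is unique if all the inequalities $k_\alpha(a)\le k_\alpha(b)$ are strict. For example, the only positive lift of a dominant $w$ is $(\id,w)$. Write $(a,b)\le(a',b')$ if $a'\preceq a$ and $b\preceq b'$ for some choice of representatives.

\begin{lem}[cf.\ \cite{Sch}]\label{lem:pairs}
Let $(a,b)$ be a positive lift of $w$.
\begin{enumerate}
\item If $(a,b)\le(a',b')$, then $w\le a'^{-1}b'$.
\item Every upper cover of $w$ has a positive lift obtained by moving $a$ down, or $b$ up, by a $\preceq$-cover.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Put $w'=a'^{-1}b'$. Choose an alcove $a_0$ very deep in the antidominant chamber and an alcove $b_0$ very deep in the dominant chamber. Then $u'=a_0^{-1}a'\le u=a_0^{-1}a$ and $v'=b'^{-1}b_0\le v=b^{-1}b_0$. By positivity, the product $uwv=u'w'v'$ is reduced in its first form. It is bounded above by the Demazure product $u*w'*v$. By the lifting property, $r<sr\le s*r'$ implies $r\le r'$ for a simple reflection $s$, and likewise on the right. Removing the letters of $u$ and $v$ one at a time gives $w\le w'$.

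(2) The cover is $a^{-1}tb$, where the hyperplane of $t$ does not separate $a$ from $b$. Take $(a,tb)$ if the hyperplane lies above both alcoves, and $(ta,b)$ otherwise. The difference of the values of $d$ increases, and it is at most $\ell(w)+1$. So it increases by one, and the new pair is positive.
\end{proof}

\begin{lem}\label{lem:dom}
Let $x$ and $y$ be dominant.
\begin{enumerate}
\item $x\le y$ if and only if $x\preceq y$.
\item If $x\preceq b$, then $x\le b$. If $x+\alpha^\vee\preceq b$, then $x\le s_\alpha b$.
\item If $x+j\alpha^\vee\preceq y$, then the first $j$ and the last $j$ hyperplanes of direction $\alpha$ separating $\id$ from $y$ label edges of $[x,y]$ ending at $y$.
\item If $[x,y]$ is full, then $x+\theta^\vee\le y$. Conversely, $[x,y]$ is full if $x+\alpha^\vee\preceq y$ for every direction $\alpha$ of a $\preceq$-cover above $x$, below $y$, or above or below $\id$.
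\end{enumerate}
\end{lem}
\begin{proof}
Part (2) follows from Lemma~\ref{lem:pairs}(1), since $s_\alpha-\alpha^\vee=s_{\alpha,-1}\prec\id$. If $x\le y$, then $(\id,x)\le(\id,y)$ by Lemma~\ref{lem:pairs}(2). So $\id+\nu\preceq\id$ and $x\preceq y+\nu$ for some $\nu$. Then $\nu\le0$, which proves (1).

For (3), let $r<j$. We have $s_{\alpha,r}y=s_\alpha(y-r\alpha^\vee)$ and $s_{\alpha,k_\alpha(y)-1-r}\,y\succ y-(r+1)\alpha^\vee$. Now apply (2).

If $[x,y]$ is full, then $s_0x\le y$, so $x+\theta^\vee=(s_0x)^+\le y$. For the converse, use Lemma~\ref{lem:pairs}(2). An upper cover of $x$ has a positive lift below $(\id,x+\alpha^\vee)$, and a lower cover of $y$ has a lift above $(\id,y-\alpha^\vee)$, with $\alpha$ as in the statement. Lemma~\ref{lem:pairs}(1) concludes.
\end{proof}

\subsection{The sides of $R_{x,y}$}
Fix $i$, and let $p_k(b)$ be the alcove of the $\alpha_i$-string of $b$ with $k_i=k$.

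\begin{lem}\label{lem:strip}
The map $p_k$ preserves $\preceq$. Consequently, the minimum of $k_i$ on $\{b\mid x\preceq b\preceq y\}$ is $k_i(y)-m_i(x,y)$.
\end{lem}
\begin{proof}
Let $b\prec b'$ be a cover. We may assume that its direction is not $\alpha_i$. Then $gb\prec gb'$ for every $g$ in the group generated by the reflections of direction $\alpha_i$. If $k_i(b)<k_i(b')$, the reflection $g$ in a hyperplane of direction $\alpha_i$ between them gives $d(gb)\ge d(b)+1>d(b')-1\ge d(gb')$, which is absurd. If $k_i(b)=k_i(b')$, choose $g$ with $gb=p_k(b)$; then $gb'=p_k(b')$. If $k_i(b)>k_i(b')$, choose a translation $g$ with $k_i(gb)\in\{k,k+1\}$; then $p_k(b)\preceq gb\prec gb'\preceq p_k(b')$.

For the last claim, $x\preceq b\preceq y$ and $k=k_i(b)$ give $x\preceq p_k(y)$.
\end{proof}

We say that the $i$-th wall \emph{cuts} $[x,y]$ if $m_i(x,y)>k_i(y)$. The number $m_i$ is invariant under translations. Hence
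\begin{equation}\label{eq:cut}
e_i(x,y)=e_i(x+\lambda,y+\lambda)\iff\alpha_i(\lambda)=0\text{ or the $i$-th wall cuts neither interval.}
\end{equation}

\begin{lem}\label{lem:count}
Let $[x,y]$ and $[x+\lambda,y+\lambda]$ have dominant endpoints. If they have equally many edges of direction $\alpha_i$ ending at the top, then $e_i(x,y)=e_i(x+\lambda,y+\lambda)$.
\end{lem}
\begin{proof}
In $[x,y]$ there are at most $k_i(y)$ such edges. There are at least $e=e_i(x,y)$ of them: as in Lemma~\ref{lem:dom}(3), the first $\lfloor e/2\rfloor$ and the last $\lceil e/2\rceil$ separating hyperplanes occur. Suppose that $\alpha_i(\lambda)>0$. If the $i$-th wall cut $[x,y]$, the translated interval would have more than $k_i(y)$ such edges. So the wall cuts neither interval. The case $\alpha_i(\lambda)<0$ is symmetric.
\end{proof}

\section{Piecewise translations}\label{s:tr}
\begin{proof}[Proof of Theorem~\ref{A}]
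Write $\lambda=\lambda^+-\lambda^-$, with $\lambda^\pm$ dominant and of disjoint supports, and compare both intervals with $[x+\lambda^+,y+\lambda^+]$. By \eqref{eq:cut}, we may assume that $\lambda$ is the $i$-th fundamental coweight and that the $i$-th wall does not cut $[x,y]$. Let $W_K\subset W_f$ be the stabilizer of $\lambda$.

By Lemma~\ref{lem:pairs}(2), each $w\in[x,y]$ has a positive lift $(a,b)\ge(\id,x)$. We normalize it so that $a\in W_f$, and set
\[
\tau(w)=a^{-1}(b+\lambda)=w+a^{-1}\lambda.
\]

\emph{Claim: if $a\notin W_K$, then $\alpha>1$ on $b$ whenever $\alpha(\lambda)>0$.}
There is $\nu\in Q^\vee$ with $a+\nu\preceq\id$ and $x\preceq b+\nu$. The pointwise inequality at the origin gives $\nu\le0$. At an interior point of $\id$, it shows that the coefficient of $\alpha_i^\vee$ in $\nu$ is negative, because $a\notin W_K$. So $x+\alpha_i^\vee\preceq b$.

Choose $v\in W_K$ such that $b'=vb$ satisfies $k_j(b')\ge1$ for all $j\ne i$. Then $b\preceq b'\preceq w^+\preceq y$. Thus $b'-\alpha_i^\vee$ lies between $x$ and $y$ for $\preceq$, and Lemma~\ref{lem:strip} gives $k_i(b')\ge2$. The positive root $v\alpha$ involves $\alpha_i$, so it exceeds $1$ on $b'$. This proves the claim.

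\emph{The map $\tau$ is well defined.} Let $(ga,gb)$ be a second such lift, with $g\in W_f$. Suppose that $g\notin W_K$. After exchanging the lifts, we may assume that $a\notin W_K$. Choose $\alpha$ with $\alpha(\lambda)>0$ and $g\alpha<0$. By the claim, $k_{-g\alpha}(gb)<0\le k_{-g\alpha}(ga)$, against positivity. So $g\lambda=\lambda$, and both lifts give the same $\tau(w)$.

\emph{The map $\tau$ is injective.} The pair $(a,b+\lambda)$ is positive, with strict inequality for every $\alpha$ such that $\alpha(\lambda)>0$. An element of $W$ carrying it to another positive pair keeps these roots positive, so its linear part fixes $\lambda$. Hence $\tau(w)$ determines $w$.

Finally, $\tau$ raises all lengths by the same amount and sends $x,y$ to $x+\lambda,y+\lambda$. It sends covers to covers by Lemma~\ref{lem:pairs}. Lemma~\ref{lem:emb} concludes.
\end{proof}

\section{Frames}\label{s:fr}
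Let $\phi$ be an isomorphism from a wide interval $I=[x,y]$ onto an interval $\hat I$ of $W$. Write $\hat w=\phi(w)$ and
\[
z=x+N\theta^\vee,\qquad F=\{w\in[z,y]\mid w\text{ dominant}\}.
\]
We are free to replace $\phi$ by $g\circ\phi$ with $g\in G$.

Let $w\in F$. By Lemma~\ref{lem:dom}, all edges $s_\alpha w\to w$ and $c_\alpha(w)\to w$ lie in $I$. The former constitute the \emph{frame} of $w$. Let $f(\alpha)$ be the label of the image of $s_\alpha w\to w$, and let $S$ be the span of the affine functions $f(\alpha)$. Every non-simple root is collinear with two lower ones, so $\dim S\le n$.

We call $\phi$ \emph{regular at $w$} if $S$ contains no nonzero constant. In that case no two $f(\alpha)$ are parallel, so every direction occurs. The $f(\alpha)$ are then exactly the hyperplanes through a special point $p$.

\begin{lem}\label{lem:vertex}
If $\phi$ is regular at $w$, then $p$ is a vertex of $\id$ or of $\hat w$.
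\end{lem}
\begin{proof}
We have $\ell(w)-\ell(s_\alpha w)=\ell(s_\alpha)$, just as for $w=w_0$. So only pencils through the origin contribute to \eqref{eq:drop} for this edge. By Lemma~\ref{lem:col}, the pencils through $p$ contribute the same amount for the image edge. Hence $f(\alpha)$ has drop $1$ in its parallel pencil.

All hyperplanes through $p$ separate $\id$ from $\hat w$, so these alcoves lie in opposite chambers at $p$. Consider the hyperplane through $p$ of the highest root for these chambers. It is the first or the last of its parallels separating the two alcoves. So one of the two alcoves has $p$ as a vertex.
\end{proof}

We call $\phi$ \emph{aligned at $w$} if it is regular at $w$ with $p=0$. Then $\hat w$ is dominant and $f(\alpha)=(\bar f\alpha,0)$ for a permutation $\bar f$ of the positive roots.

\begin{lem}\label{lem:align}
Suppose that $\phi$ is regular at some element of $F$. After composing with an element of $G$, it is aligned at every element of $F$, and $\bar f$ is the same for all of them.
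\end{lem}
\begin{proof}
Inversion exchanges the two cases of Lemma~\ref{lem:vertex}, and diagram automorphisms permute the special vertices of $\id$ transitively. So we may assume that $\phi$ is aligned at some $w\in F$. Since covers connect $F$, it suffices to pass from $w$ to a neighbor $w_1\in F$. Define $f_1$ and $S_1$ at $w_1$ as above.

Let $t=(\beta,k)$ label the edge between $\hat w$ and $\hat w_1$. It is not in the frame, so $k\ne0$. The $4$-cycle $w,w_1,s_\alpha w_1,s_\alpha w$ shows that $f_1(\alpha)$ is a member of the pencil of $t$ and $f(\alpha)$, other than $t$. If $t\in S_1$, then $S_1$ contains $t$ and all $f(\alpha)$, which contradicts $\dim S_1\le n$. So $t\notin S_1$. When $\bar f\alpha=\beta$, the hyperplane $f_1(\alpha)$ is parallel to $t$, so $S_1$ contains no nonzero constant either. Thus $\phi$ is regular at $w_1$, with a point $p\notin t$.

The direction of $f_1(\alpha)$ is proportional to $A(\bar f\alpha)$, where
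\[
A(\gamma)=\gamma+\frac{\gamma(p)}{k-\beta(p)}\,\beta .
\]
So $A$ permutes the lines spanned by roots. Some power of $A$ is then a scalar, because $\Phi$ is irreducible. This scalar is $1$, as $n\ge2$. If $\det A=1$, then $A$ is a transvection of finite order, so $A=1$ and $p=0$, as desired.

Otherwise the same argument applies to $s_\beta A$. It gives $A=s_\beta$, and so $p=k\beta^\vee$. This point is not a vertex of $\id$, since $|\beta(p)|\ge2$. If it were a vertex of $\hat w_1=s_{\beta,k}\hat w$, the origin would be a vertex of $\hat w$, so that $\hat w=w_0$. But $w$ has the incoming edge from $c_\theta(w)$ outside its frame, and $w_0$ has no such edge. This contradicts Lemma~\ref{lem:vertex}.
\end{proof}

\begin{lem}\label{lem:end}
Suppose that $\phi$ is aligned on $F$ with $\bar f=\id$, and that
\begin{equation}\label{eq:star}
\phi(c_\gamma(w))=c_\gamma(\hat w)\qquad\text{for all $w\in F$ and all $\gamma$.}
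\end{equation}
Then there is a coweight $\lambda$ with $\hat w=w+\lambda$ for all $w\in F$. Moreover, for each $i$, equally many edges of direction $\alpha_i$ end at $y$ in $I$ and at $\hat y$ in $\hat I$.
\end{lem}
\begin{proof}
The integer $k_\alpha(w)+k_\beta(w)-k_{\alpha+\beta}(w)$ is $0$ or $1$. It is $1$ exactly when the edges from $c_\alpha(w)$, $c_\beta(w)$ and $c_{\alpha+\beta}(w)$ are collinear. So $\gamma\mapsto k_\gamma(\hat w)-k_\gamma(w)$ is additive, and $\hat w$ is a translate of $w$. Every cover in $F$ has the form $c_\gamma(w)\lessdot w$, so the translation does not depend on $w$.

We have $k_i(y)=1$ if and only if $c_{\alpha_i}(y)=s_iy$, and this holds if and only if $k_i(\hat y)=1$. Otherwise these two edges span the pencil of direction $\alpha_i$, and Lemma~\ref{lem:col} applies.
\end{proof}

\section{Proof of the main theorem}\label{s:main}
We keep the notation of Section~\ref{s:fr}. The substance of Theorem~\ref{B} is the following.

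\begin{prop}\label{prop:rigid}
Let $\phi\colon[x,y]\to[x',y']$ be an isomorphism of wide intervals. There are $g\in G$ and a coweight $\lambda$ such that $gx'=x+\lambda$ and $gy'=y+\lambda$ are dominant, and $e_i(x,y)=e_i(x+\lambda,y+\lambda)$ for all $i$.
\end{prop}

\subsection{Simply laced types of rank at least three}\label{ss:ADE}
Here $z=x+\theta^\vee$. If $\alpha+\beta=\theta$, then $k_\alpha(z),k_\beta(z)\ge2$. We begin with a computation of flips, valid in any simply laced type.

\begin{lem}\label{lem:flips}
Let $w$ be dominant, $\gamma=\alpha+\beta$, and $k_\gamma(w)\ge2$. In the path
\[
w-\gamma^\vee\to s_\gamma w\to v\to s_\alpha w\to w,\qquad v\in\{s_\beta s_\alpha w,\ s_\alpha s_\beta w\},
\]
flip the second, third and fourth vertices in turn, obtaining $v_2,v_3,v_4$.
\begin{enumerate}
\item If $v=s_\beta s_\alpha w$ and $k_\alpha(w)\ge2$, then $v_3=w-\alpha^\vee$ and $v_4=c_\alpha(w)$.
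\item If $v=s_\beta s_\alpha w$ and $k_\alpha(w)=1$, then $v_3=s_\alpha c_\gamma(w)$.
\item If $v=s_\alpha s_\beta w$ and $k_\beta(w)\ge2$, then $v_3=s_\alpha c_\beta(w)$ and $v_4=c_\beta(w)$.
\end{enumerate}
Also, the flip in $w-\gamma^\vee\to s_\gamma w\to w$ is $c_\gamma(w)$.
\end{lem}
\begin{proof}
The last claim holds because the levels in the $\gamma$-string are $k_\gamma(w)-2$, $k_\gamma(w)-1$ and $k_\gamma(w)$.

Let $v=s_\beta s_\alpha w$ and $u=w-\gamma^\vee$. The first two labels are $(\gamma,-1)$ and $(\alpha,0)$, so $v_2$ is $s_{\beta,-1}u$ or $s_\alpha u$. If $k_\alpha(w)\ge2$, then $s_\alpha u<u$, so $v_2=s_{\beta,-1}u=s_\beta(w-\alpha^\vee)$. The path $v_2\to w-\alpha^\vee\to s_\alpha w$ then gives (1). If $k_\alpha(w)=1$, then $v_2=s_\alpha u=s_\alpha w-\beta^\vee$. Since $k_\beta(s_\alpha w)=k_\gamma(w)\ge2$, we get $v_3=c_\beta(s_\alpha w)=s_\alpha c_\gamma(w)$.

In (3), the computation for (1) with $\alpha$ and $\beta$ exchanged gives $v_2=s_\alpha(w-\beta^\vee)=s_\alpha w-\gamma^\vee$. So $v_3=c_\gamma(s_\alpha w)=s_\alpha c_\beta(w)$. Since $\alpha>0$ on $c_\beta(w)$, we get $v_4=c_\beta(w)$.
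\end{proof}

\subsubsection*{Step 1: $\phi$ is regular at $z$}
Suppose that $f$ maps a triple $\{\alpha,\beta,\alpha+\beta\}$ to parallel hyperplanes. The triple lies in a subsystem of type $A_3$. Any two of the other three positive roots of this subsystem are collinear with a member of the triple. By Lemma~\ref{lem:col}, their images therefore have three new and distinct directions. All six images lie in a three-dimensional space containing the constants. We obtain four positive roots in a plane, which is impossible.

So each triple goes to a finite pencil, in which $f(\alpha+\beta)$ has drop $3$. Normalize each $f(\alpha)$ as an affine root that is positive on $\hat z$. Then $f(\alpha+\beta)=f(\alpha)+f(\beta)$, so $f$ extends to a linear map. Taking linear parts gives a linear map that sends roots to roots. It preserves the norm of the sum of the simple roots along any path in the Dynkin diagram, so it is an isometry. Hence $\phi$ is regular at $z$.

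By Lemma~\ref{lem:align}, we may assume that $\phi$ is aligned on $F$. The additive permutation $\bar f$ is a diagram automorphism, so we may also assume that $\bar f=\id$.

\subsubsection*{Step 2: $\hat x=\hat z-\theta^\vee$, and $\hat x$ is dominant}
Let $t$ label the cover $\hat x\lessdot s_\theta\hat z$, and let $\alpha+\beta=\theta$. Consider the six edges ending at $z$ with sources $s_\gamma z$ and $c_\gamma(z)$, for $\gamma\in\{\alpha,\beta,\theta\}$. By Lemma~\ref{lem:flips}, they arise by flips from paths that start with $x\to s_\theta z$ and continue in $\langle s_\alpha,s_\beta\rangle z$. So their images have labels in the span $U$ of $t$, $(\alpha,0)$ and $(\beta,0)$.

Since $k_\alpha(z),k_\beta(z)\ge2$, the only collinear triples among the six edges are the three frame edges and possibly the other three. If $U$ contained no nonzero constant, the six images would form a system of type $A_3$, which has four collinear triples. So $U$ is spanned by $\alpha$, $\beta$ and the constants. The three images outside the frame have distinct directions, because two parallel ones would be collinear with a frame edge. We conclude that $k_\alpha(\hat z),k_\beta(\hat z)\ge2$, and that $t$ has direction $\alpha$, $\beta$ or $\theta$. As this holds for every decomposition of $\theta$, the alcoves $\hat z-\theta^\vee$ and $c_\theta(\hat z)$ are dominant.

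Write $\hat x=s_\theta s_{\gamma,j}\hat z$, with $\gamma\in\{\alpha,\beta,\theta\}$. Since $t$ has drop $1$ in its parallel pencil, $j=1$ or $j=k_\gamma(\hat z)-1$. If $n\ge3$, then $\theta$ has two different decompositions, which forces $\gamma=\theta$. If $n=2$, then $\gamma$ is $\theta$ or simple. So, unless $\hat x=\hat z-\theta^\vee$, the element $\hat x^+$ is $c_\theta(\hat z)$, $c_{\alpha_i}(\hat z)$ or $\hat z-\alpha_i^\vee$. In the first case $\hat x=s_\theta c_\theta(\hat z)$, so that $c_\theta(\hat z)\lessdot\hat z$ by comparing lengths. In all three cases, $[\hat x,\hat z]$ meets at most two cosets other than $W_f\hat z$. By \eqref{eq:one}, it has at most two edges ending at $\hat z$ outside the frame. But we have found three.

\subsubsection*{Step 3: products of two reflections}
Let $\alpha+\beta$ be a root and $w\in F$. The middle vertices between $s_{\alpha+\beta}w$ and $s_\alpha w$ are $s_\alpha s_\beta w$ and $s_\beta s_\alpha w$. So $\phi$ either sends them to $s_\alpha s_\beta\hat w$ and $s_\beta s_\alpha\hat w$ respectively, or exchanges these images. In the first case we call $\{\alpha,\beta\}$ \emph{straight at $w$}. We show that all pairs are straight at $z$.

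Suppose first that $\alpha+\beta=\theta$ and that the pair is not straight. Lemma~\ref{lem:flips} gives
\begin{equation}\label{eq:swap}
\phi(z-\alpha^\vee)=s_\alpha c_\beta(\hat z),\qquad\phi(c_\alpha(z))=c_\beta(\hat z).
\end{equation}
As $n\ge3$, we may assume that $\alpha$ is not simple. The pair $(\id,z-\alpha^\vee)=(\id,x+\beta^\vee)$ is positive, so $\ell(z-\alpha^\vee)=\ell(z)-2\hgt\alpha=\ell(z)-\ell(s_\alpha)-1$. Every $\gamma$ with $s_\alpha\gamma<0$ satisfies $\gamma(\beta^\vee)\le0$, and so is positive on $c_\beta(\hat z)$. Thus $\ell(s_\alpha c_\beta(\hat z))=\ell(c_\beta(\hat z))-\ell(s_\alpha)$, and $c_\beta(\hat z)\lessdot\hat z$.

Choose a simple root $\alpha_i<\alpha$ with $\alpha_i(\theta^\vee)>0$. Then $c_{\alpha_i}(z)$ is a lower cover of $z$ outside the frame, and it lies above $z-\alpha^\vee$. Its image is a dominant lower cover of $\hat z$ above $s_\alpha c_\beta(\hat z)$, hence above $c_\beta(\hat z)$. So the image equals $c_\beta(\hat z)$, contradicting \eqref{eq:swap}.

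For the other pairs we use descending induction on $\alpha+\beta$. Choose a simple root $\gamma$ such that $\alpha+\beta+\gamma$ is a root. By symmetry we may assume that $\gamma\perp\alpha$ and that $\beta+\gamma$ is a root. The edges to $s_\alpha z$ from $s_\alpha s_\beta z$, $s_\alpha s_\gamma z$ and $s_\alpha s_{\beta+\gamma}z$ are collinear. They lie in $I$, since all three sources are above $s_{\alpha+\beta+\gamma}z$. The third source goes to $s_\alpha s_{\beta+\gamma}\hat z$ by induction. The second goes to $s_\alpha s_\gamma\hat z$, the only common neighbor of $s_\alpha\hat z$ and $s_\gamma\hat z$ other than $\hat z$. The edge from $s_\beta s_\alpha\hat z$ is not collinear with these two, so $\{\alpha,\beta\}$ is straight.

\subsubsection*{Step 4: passing to all $w\in F$}
Let $w\lessdot w_1$ in $F$. Then $uw\lessdot uw_1$ and $u\hat w\lessdot u\hat w_1$ for all $u\in W_f$. By \eqref{eq:one}, a pair that is straight at $w$ is straight at $w_1$. The flip in
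\[
w-\theta^\vee=s_0s_\theta w\lessdot s_\theta w\lessdot s_\theta w_1
\]
is $s_0s_\theta w_1=w_1-\theta^\vee$, and likewise in $\hat I$. By induction, for every $w\in F$, all pairs are straight and $\phi(w-\theta^\vee)=\hat w-\theta^\vee$.

\subsubsection*{Step 5: proof of \eqref{eq:star}}
Fix $w\in F$. We show by descending induction on $\alpha$ that either $k_\alpha(w)=k_\alpha(\hat w)=1$, or both numbers exceed $1$ and $\phi(w-\alpha^\vee)=\hat w-\alpha^\vee$. In both cases $\phi(c_\alpha(w))=c_\alpha(\hat w)$, using a flip in the second.

Step 4 treats $\alpha=\theta$. Otherwise choose $\beta$ such that $\gamma=\alpha+\beta$ is a root. If $k_\gamma(w)=1$, we are in the first case. If not, apply Lemma~\ref{lem:flips} to $w$ and $\hat w$, with $v=s_\beta s_\alpha w$. Part (1) finishes the induction step unless exactly one of $k_\alpha(w)$ and $k_\alpha(\hat w)$ equals $1$.

Say $k_\alpha(w)=1$; the other case is symmetric. Then $\phi(s_\alpha c_\gamma(w))=\hat w-\alpha^\vee$. The $4$-cycle $w,\,s_\alpha w,\,s_\alpha c_\gamma(w),\,c_\gamma(w)$ goes to $\hat w,\,s_\alpha\hat w,\,\hat w-\alpha^\vee,\,c_\gamma(\hat w)$. This cycle has two distinct labels of direction $\alpha$ and one of direction $\gamma$, which is impossible.

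Lemma~\ref{lem:end}, Step 2 and Lemma~\ref{lem:count} now give Proposition~\ref{prop:rigid}.

\subsection{Type $\wt A_2$}
We used $n\ge3$ in an essential way at two places: to exclude parallel images in Step 1, and in Step 3.

\subsubsection*{The frame of $z$ does not go to parallel hyperplanes}
Suppose that it does. We then have a chain of four covers from $x'$ to $\hat z$ whose last three labels are parallel. Lift it by Lemma~\ref{lem:pairs}(2), from $(\id,x')$ to a positive lift $P$ of $\hat z$. The last three steps have a common direction, and two of them move the same entry. Together these two steps translate the entry by a coroot and change $d$ by $2$. So the direction is a simple root $\alpha_i$. Let $j$ be the other index.

Let $P_1$ and $P_2$ be the pairs obtained from $(\id,x')$ by a step of direction $\alpha_j$ in the first and in the second entry. They are positive, so they lift atoms of $[x',y']$. We claim that
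\begin{equation}\label{eq:first}
P\ge P_l\text{ only if the first step of the chain leads to }P_l .
\end{equation}
To see this, record for each entry the coefficient of $\alpha_j^\vee$ in the displacement of its center, counted downward for the first entry and upward for the second. For $P$, both numbers come from the first step. So one is zero and the other lies in $[0,1)$. A change of representative adds $(r,-r)$ with $r\in\mathbb Z$. Hence $P\ge P_l$ forces the first step to move the $l$-th entry at least as far as $P_l$ does. A cover of direction $\theta$ contributes $1/3$, and it exists only when the cover of direction $\alpha_j$ contributes $2/3$. This proves \eqref{eq:first}.

The interval $[x,z]$ is full, so all atoms of $[x',y']$ lie below $\hat z$. By Lemma~\ref{lem:pairs}(2), each $P_l$ lies below a positive lift of $\hat z$. So $\hat z$ has a second positive lift, and $k_\alpha$ agrees on the two entries of $P$ for some $\alpha$. The values of $k_i$ differ by at least $3$, so $\alpha=\alpha_j$. There are thus exactly two positive lifts, exchanged by a reflection of direction $\alpha_j$. This reflection exchanges the directions $\alpha_i$ and $\theta$.

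The edges ending at $\hat z$ now have only two directions. So the three edges from the $c_\gamma(z)$ go to parallel edges, in the direction not used by the frame. One of them has drop $3$, which gives a second chain of the kind considered above. Its last three steps lift to a simple direction, so it ends at the second lift, with the same $i$ and $j$. By \eqref{eq:first}, one chain starts with $P_1$ and the other with $P_2$. Their atoms form a $4$-cycle with $x'$ and $\hat z$. The two labels at $x'$ are parallel and the two at $\hat z$ are not, a contradiction.

\subsubsection*{The pair $\{\alpha_1,\alpha_2\}$}
The rest of Step 1 and Step 2 now apply. If $\{\alpha_1,\alpha_2\}$ is straight at $z$, then Steps 4 and 5 finish the proof. Otherwise \eqref{eq:swap} holds for $(\alpha,\beta)=(\alpha_i,\alpha_j)$, in both orders.

Suppose that $b=b_{\alpha_i}(z)\le y$. Then $s_ib\in I$ is a common neighbor of $s_iz$ and $c_{\alpha_i}(z)$, distinct from $z$ and of the same length. But the edges from $s_i\hat z$ and $c_{\alpha_j}(\hat z)$ span a finite pencil in which $\hat z$ has the highest level. So $\hat z$ is longer than all other common neighbors of these two elements, a contradiction.

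Thus $y$ lies above neither $b_{\alpha_1}(z)$ nor $b_{\alpha_2}(z)$. The only other possible dominant cover of $z$ is $b_\theta(z)$, and its $\preceq$-covers are $b_{\alpha_i}(b_\theta(z))\succ b_{\alpha_i}(z)$. So $y=z$, or $y=b_\theta(z)$ covers $z$. The same holds for $\hat y$ and $\hat z$.

By Lemma~\ref{lem:flips}, $\phi(c_\theta(z))=c_\theta(\hat z)$. The number $\ell(z)-\ell(c_\theta(z))\in\{1,3\}$ determines $z$ up to translation. So $\hat z=z+\lambda$, $\hat x=x+\lambda$ and $\hat y=y+\lambda$ for some $\lambda$. In both intervals $m_i=2$ and $k_i\ge2$ at the top, so $e_i=2$. This proves Proposition~\ref{prop:rigid} in type $\wt A_2$.

\subsection{The remaining types}
Now $z=x+10\theta^\vee$. Let $w\in F$. By Lemma~\ref{lem:dom}(3), the first five and the last five separating hyperplanes of each direction label edges of $I$ ending at $w$. Call $\gamma$ \emph{large} if $3\gamma\ge\theta$. The pointwise inequality gives $\theta>20$ on $w$, so $k_\gamma(w)\ge7$ for large $\gamma$. A finite pencil has at most six members. Hence the edges of a large direction go to parallel edges.

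\subsubsection*{Step 1: $\phi$ is regular at $y$}
Suppose that $S$ contains the constants. Then it contains the images of all edges of direction $\theta$ ending at $y$. If $\gamma\ne\theta$ and $k_\gamma(y)\ge2$, then $(\gamma,1)$ is collinear with $(\alpha,0)$ and $(\gamma+\alpha,1)$ for some $\alpha$. By descending induction on $\gamma$, all edges ending at $y$ go into $S$. But the labels of the edges ending at $y'$ span a space of dimension $n+1$, a contradiction.

We may therefore assume that $\phi$ is aligned on $F$, with $\hat I=g[x',y']$ and $g\in G$.

\subsubsection*{Step 2: edges of direction $\gamma$ ending at $w\in F$ go to edges of direction $\bar f\gamma$}
We use descending induction on $\gamma$. We may assume that $k_\gamma(w)\ge2$ and that $\gamma$ is not large, and it suffices to treat $(\gamma,1)$. The highest short root is large, so $\gamma$ is not dominant. Choose a simple root $\alpha$ with $\gamma(\alpha^\vee)<0$. Then $\alpha$ and $\gamma$ are the simple roots of the rank two subsystem $\Psi$ in their span; the exceptions to this, in type $G_2$, are large.

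The image of $(\gamma,1)$ is collinear with those of $(\alpha,0)$ and $(\gamma+\alpha,1)$. So its direction lies in $\bar f\Psi$ and differs from $\bar f\alpha$. Any other positive root $\gamma'\ne\gamma$ of $\Psi$ is higher than $\gamma$. The direction cannot be $\bar f\gamma'$, because $(\gamma,1)$ is not collinear with $(\gamma',0)$ and $(\gamma',1)$. So it is $\bar f\gamma$.

\subsubsection*{Step 3: $\bar f=\id$}
Let $\alpha+\beta=\theta$. Then $k_\alpha(z),k_\beta(z)\ge11$. Write $\bar f\theta=a\bar f\alpha+b\bar f\beta$, and let $(\bar f\gamma,j_\gamma(r))$ be the image of the edge $(\gamma,r)$ ending at $z$. Collinearity gives
\[
j_\theta(r)=a\,j_\alpha(r)=b\,j_\beta(r)\quad(r=1,2),\qquad j_\theta(2)=a\,j_\alpha(1)+b\,j_\beta(1).
\]
So $j_\gamma(2)=2j_\gamma(1)$ for $\gamma\in\{\alpha,\beta,\theta\}$. Put $k=k_{\bar f\gamma}(\hat z)$, so that $k\ge10$. The edge $(\gamma,1)$ has drop $3$, so $j_\gamma(1)\in\{1,k-2\}$. Since $j_\gamma(2)<k$, we get $j_\gamma(1)=1$. Hence
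\begin{equation}\label{eq:add}
\bar f\theta=\bar f\alpha+\bar f\beta\qquad\text{whenever }\alpha+\beta=\theta.
\end{equation}

By Lemma~\ref{lem:col}, $\bar f$ preserves rank two subsystems and the drops in them. In type $G_2$, the root $\theta$ is the only sum of two positive roots in two ways. So $\bar f$ fixes $\theta$. It also fixes the short simple root, the only other root that is not a summand of $\theta$. The drops and \eqref{eq:add} then give $\bar f=\id$.

In the other types, $\theta=2\alpha+\gamma$ in a subsystem of type $B_2$ with simple roots $\alpha,\gamma$. The relation $\theta=\alpha+(\alpha+\gamma)$ is the only one there that adds a root of drop $1$ to a root of drop $3$. By \eqref{eq:add}, $\bar f$ preserves root lengths on this subsystem.

For $n\ge3$, the partition of the roots by length can be read from the rank two subsystems. In types $B_n$ and $C_n$, one counts the $B_2$ subsystems through a root. In type $F_4$, one takes connected components under the $A_2$ subsystems. So $\bar f$ preserves all root lengths. In a $B_2$ subsystem, length and drop determine a root, and in an $A_2$ subsystem the drop singles out the highest root. Hence $\bar f$ is additive. It is thus an automorphism of the Dynkin diagram, so $\bar f=\id$.

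\subsubsection*{Step 4: the bottom element}
Let $\alpha_i$ be the simple root with $\alpha_i(\theta^\vee)=1$. By Lemma~\ref{lem:dom}(3), at least eleven edges of direction $\alpha_i$ end at $z$. So $k_i(\hat z)\ge11$, and $x_*=\hat z-10\theta^\vee$ is dominant. There are exactly twenty paths $x\to\cdot\to z$, all in the $\theta$-string of $z$. So $\hat x$ lies in the $\theta$-string of $\hat z$, twenty levels below it. That is,
\[
\hat x=x_*\qquad\text{or}\qquad\hat x=s_\theta c,\quad\text{where $c=b_\theta(x_*)$ is dominant.}
\]
In both cases $\hat x\le x_*+\theta^\vee$. By Lemma~\ref{lem:dom}, $c_\gamma(\hat w)\in\hat I$ for all $w\in F$ and all $\gamma$. Since $\phi$ preserves directions and drops, \eqref{eq:star} follows. Lemma~\ref{lem:end} gives $\hat y=y+\lambda$ and $x_*=x+\lambda$.

If $\hat x=x_*$, we conclude by Lemma~\ref{lem:count}. Otherwise $\hat y=gy'$ is dominant while $\hat x=gx'$ is not, so $g$ is an anti-automorphism. By Lemma~\ref{lem:h}, both $c$ and $\hat y$ lie in $w_0+\Lambda_g$. The map $h$ fixes $\hat y$, preserves the set of edges of each direction ending at $\hat y$, and sends $\hat x$ to $c_\theta(c)=x_*$. We replace $g$ by $hg$ and again apply Lemma~\ref{lem:count}. This completes the proof of Proposition~\ref{prop:rigid}.

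\subsection{Proof of Theorem~\ref{B}}
Assume (1), and take $g$ from Proposition~\ref{prop:rigid}. If $g$ is an anti-automorphism, the map $h$ of Lemma~\ref{lem:h} fixes $gx'$ and $gy'$, and we replace $g$ by $hg$. Then $g$ is an automorphism sending $x'$ to a dominant element. So it comes from the Dynkin diagram of $\Phi$, which gives (2). Theorem~\ref{A} shows that (2) implies (1).

Statement (2) implies (3) by \eqref{eq:cut} and Lemma~\ref{lem:strip}. Finally, (3) implies (2), because $x$ and $y$ are the extreme elements of $R_{x,y}$ for $\preceq$ and the $e_i$ are its side lengths. \qed

\section{Some applications}\label{s:app}
\subsection{Stabilization}
\begin{proof}[Proof of Corollary~\ref{D}]
We have $e_i(x+r\lambda,y+r\lambda)=\min\{m_i(x,y),\,k_i(y)+r\alpha_i(\lambda)\}$. This is constant for $r\ge r_0$, so Theorem~\ref{A} applies. The sum $\sum_ie_i$ is strictly smaller for $r<r_0$. For wide intervals, this sum is an isomorphism invariant by Theorem~\ref{B}.
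\end{proof}

\subsection{A counterexample in type $\wt C_n$}
The positive part of Theorem~\ref{C} follows from Theorem~\ref{B} and Lemma~\ref{lem:dom}(4). For the negative part we compare the root systems $A_n$ and $C_n$, with $\alpha_n$ long in the latter. We identify their coroot lattices by means of the simple coroots. For $c=\sum c_i\alpha_i^\vee\ge0$ and very dominant $\mu\in Q^\vee$, let $I^A(c)$ and $I^C(c)$ denote the intervals $[w_0+\mu,\,w_0+\mu+c]$ in the two types.

Every alcove is uniquely $vw_0+\nu$ with $v\in W_f$ and $\nu\in Q^\vee$, and $d(vw_0+\nu)=d(w_0)+2\hgt\nu-\ell(v)$. Hence its upper $\preceq$-covers are of two kinds:
\begin{equation}\label{eq:covers}
\begin{aligned}
&s_\alpha vw_0+\nu&&\text{with }\ell(s_\alpha v)=\ell(v)-1,\\
&s_\alpha vw_0+\nu+\alpha^\vee&&\text{with }\ell(s_\alpha v)=\ell(v)+2\hgt\alpha^\vee-1.
\end{aligned}
\end{equation}

\begin{prop}\label{prop:AC}
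If $c_n=1$, then $I^A(c)\cong I^C(c)$.
\end{prop}
\begin{proof}
Both finite Weyl groups contain $S_n=\langle s_1,\dots,s_{n-1}\rangle$, and in type $A_n$ we have $W_f=S_n\cup S_ns_nS_n$. Define $\psi$ from type $A_n$ to type $C_n$ by $\psi(u)=u$ and $\psi(us_nu')=us_nu'$, for $u,u'\in S_n$. This is the bottom map of \cite{St,Bu}. In both groups, $S_n\cap s_nS_ns_n=S_{n-1}$ commutes with $s_n$, and the words $s_ns_{n-1}\cdots s_j$ are the minimal representatives of the cosets in $S_n\backslash S_ns_nS_n$. So $\psi$ is well defined, injective and length preserving. It preserves the Bruhat order by the subword property.

Put $\Psi(vw_0+\nu)=\psi(v)w_0+\nu$. This is an injective map on alcoves that commutes with translations by $Q^\vee$. Let $Z$ be the set of alcoves $vw_0+\nu\succeq w_0$ of type $A_n$ with $\nu_n\le1$. For these alcoves, the pointwise inequality gives $\nu\ge0$, and also $v\in S_n$ if $\nu_n=0$.

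We claim that $\Psi$ preserves covers between elements of $Z$. This is clear for the first kind in \eqref{eq:covers}, and for the second kind when $s_\alpha\in S_n$. In the remaining case $\alpha=\alpha_j+\dots+\alpha_n$ and $\nu_n=0$, so $v\in S_n$. Then $\psi(s_\alpha v)=\psi(s_\alpha)v$. The element $\psi(s_\alpha)=s_j\cdots s_n\cdots s_j$ is the reflection of type $C_n$ with coroot $\alpha_j^\vee+\dots+\alpha_n^\vee$. The claim follows.

The map $b\mapsto-b$ reverses $\preceq$ and exchanges $\id$ and $w_0$. By Lemma~\ref{lem:pairs}, each element of $I^A(c)$ therefore has a positive lift $(-a,b+\mu)$ with $a,b\succeq w_0$. This lift lies below $(\id,w_0+\mu+c)$, so the translation parts of $a$ and $b$ have sum at most $c$. Hence $a,b\in Z$, and only finitely many $(a,b)$ occur. Send the lift to $(-\Psi(a),\Psi(b)+\mu)$, using the chosen $\mu$ of each type.

For very dominant $\mu$, all these pairs are positive with strict inequalities, so they are the unique positive lifts of their elements. We obtain an injective map that respects the endpoints. It sends covers to covers, by the claim and Lemma~\ref{lem:pairs}. Lemma~\ref{lem:emb} concludes.
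\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{C}]
Let $n\ge4$, and put
\[
c=\alpha_2^\vee+\sum_i\alpha_i^\vee,\qquad c'=\alpha_{n-1}^\vee+\sum_i\alpha_i^\vee .
\]
Proposition~\ref{prop:AC} and the symmetry of the diagram $A_n$ give
\[
I^C(c)\cong I^A(c)\cong I^A(c')\cong I^C(c').
\]
The two outer intervals have the same bottom element $x=w_0+\mu$.

They are also full. By \eqref{eq:covers}, the $\preceq$-covers below $w_0$ have simple directions, and those above $w_0$ have directions with $\ell(s_\alpha)=2\hgt\alpha^\vee-1$. For $\id=-w_0$ the two roles are exchanged. In type $C_n$, the roots $\varepsilon_i+\varepsilon_j$ with $i<j$ have $\ell(s_\alpha)=2\hgt\alpha^\vee-3$. All other roots satisfy $\alpha^\vee\le\sum_i\alpha_i^\vee$. So Lemma~\ref{lem:dom}(4) applies.

The conjecture would give $g\in G$ with $g(x+c')=gx+c$. Here $G$ is generated by inversion and the flip of the affine diagram. Since $w_0=-1$, inversion fixes $x$ and $x+c'$. The flip acts on alcoves by an isometry with linear part $L(v_1,\dots,v_n)=(-v_n,\dots,-v_1)$. So we would have $c=c'$ or $c=Lc'$. The first fails because $n\ge4$. The second fails because the coordinates of $c$ sum to $1$, while those of $Lc'$ sum to $-1$.
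\end{proof}

\section{Towards a general picture}\label{s:open}
We have not optimized the constant $10$. Theorem~\ref{C} leaves the conjecture of \cite{BLV} undecided in types $\wt B_n$ ($n\ge2$), $\wt C_3$, $\wt F_4$ and $\wt G_2$, for full intervals that are not wide. Proposition~\ref{prop:AC} shows that a classification of all full intervals must allow for intervals too narrow to detect a multiple bond of the Dynkin diagram. We also do not classify intervals with non-dominant endpoints.

\end{document}
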